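\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
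\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Almost sure global well-posedness for BBM and Euler-Voigt]
{Almost sure global well-posedness for the Benjamin-Bona-Mahony and Euler-Voigt equations in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Benjamin-Bona-Mahony and Euler-Voigt equations on $\T^2$ and $\T^3$ have almost surely unique global solutions, of polynomial growth, for Gaussian initial data of any regularity $s>-\frac12$. This goes half a derivative below scaling on $\T^2$ and a full derivative below scaling on $\T^3$, and no invariant measure is used. On $\T^2$ the range is sharp: the variance blows up at the threshold, and beyond it the solutions with truncated data almost surely diverge in arbitrarily short time. In place of the $I$-method, we rotate each random wave by the linearised flow with locally frozen coefficients. The remainder then obeys a linear energy estimate.
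\end{abstract}

\maketitle

\section{Introduction}

We study two regularised fluid models on $\T^d=(\R/2\pi\Z)^d$, $d\le 3$. The first is the Benjamin-Bona-Mahony equation (BBM)
\begin{align}
\dt u-\Delta\dt u+\partial_{x_1}u+\tfrac12\partial_{x_1}(u^2)=0,\qquad u:\R\times\T^d\to\R, \label{BBM}
\end{align}
a long wave model studied in \cite{BBM} for $d=1$ and in \cite{GW} in higher dimensions. The second, for $d=2,3$, is the Euler-Voigt system
\begin{align}
\dt u-\Delta\dt u+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0,\qquad u:\R\times\T^d\to\R^d, \label{EV}
\end{align}
an inviscid regularisation of the Euler equations used in turbulence modelling \cite{CLT,LT}. We are interested in global solutions from random initial data that are only distributions.

The two equations have a common form. As in \cite{F2}, we remove the linear term of \eqref{BBM} by taking $u+1$ as the unknown. Both problems then read
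\begin{align}
\dt u=\NN(u,u),\qquad u=\Pi u:\R\times\T^d\to\R^m,\qquad \NN(f,g):=\DD(f\odot g), \label{eq}
\end{align}
where $f\odot g=\frac12(f\otimes g+g\otimes f)$ and
\begin{align*}
&\text{for \eqref{BBM}:}&& m=1,&&\Pi=\Id,&&\DD=-\tfrac12(1-\Delta)^{-1}\partial_{x_1},\\
&\text{for \eqref{EV}:}&& m=d,&&\Pi=\text{the Leray projection},&&\DD=-(1-\Delta)^{-1}\Pi\Div .
\end{align*}
Here $\Pi$ is the identity on constants. Since $H^1\subset L^4$, the bilinear map $\NN$ is bounded on $H^1$. It also satisfies
\begin{align}
\langle w,\NN(w,w)\rangle_{H^1}=0\qquad\text{for } w=\Pi w\in H^1. \label{cancel}
\end{align}
Hence \eqref{eq} is globally well-posed in $H^1$. At high frequencies it is approximately invariant under $u\mapsto\lambda u(t,\lambda x)$, so the critical regularity is $s_{\rm crit}=\frac d2-1$.

We take random initial data
\begin{align}
u_0^\omega=\Pi\sum_{n\in\Z^d}a_ng_n(\omega)e^{in\cdot x},\qquad a_n=a_{-n}\in\R,\qquad |a_n|\les\jb n^{-\al}. \label{data}
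\end{align}
Here $\jb n=(1+|n|^2)^{1/2}$, and the $g_n$ are standard Gaussian vectors in $\mathbb C^m$, independent apart from the condition $g_{-n}=\overline{g_n}$. In the model case $a_n=\jb n^{-\al}$, we have $u_0^\omega\in H^s$ almost surely if and only if $s<\al-\frac d2$. Only the value $\al=1$ corresponds to the conserved energy. For dyadic $\mu,M\geq1$, let $\ze_\mu$ be the part of \eqref{data} with $\mu\le\jb n<2\mu$, and put $u_0^M=\sum_{\mu\le M}\ze_\mu$.

On the circle, BBM is globally well-posed in $L^2$ \cite{BT,Rou}. Forlano proved almost sure local well-posedness for $\al>\frac14$ and global well-posedness for $\al=\frac12$ in \cite{F1}, and he recently obtained global well-posedness for all $\al>\frac14$ in \cite{F2}. These data are subcritical, as are those in the work of Colliander-Oh \cite{CO} on the cubic Schr\"odinger equation. When $d\geq2$, every negative regularity is supercritical. For the cubic wave equation, energy methods globalise supercritical random data of non-negative regularity \cite{BuT}, and the $I$-method reaches logarithmically negative regularity \cite{GKOT}. The result of Hairer-Rosati \cite{HR} on the stochastic Navier-Stokes equations is also at the logarithmic level. See \cite{Bar} for generalised and fractional BBM equations, including higher dimensions.

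Our main result globalises \eqref{eq} far into the supercritical regime. Set
\[
\al_1=\tfrac14,\qquad \al_2=\tfrac12,\qquad \al_3=1 .
\]
For $\al>\al_d$, the limit $Y=\lim_{M\to\infty}\NN(u_0^M,u_0^M)$ exists almost surely. We call $u=u_0^\omega+tY+v$ a solution of \eqref{eq} if $v$ solves the equation obtained by substitution, which is \eqref{veq} below.

\begin{theorem}\label{THM:GWP}
Let $d\le3$, $\al>\al_d$ and $-\frac12<s<\min(\al-\frac d2,0)$. There is $b>0$ such that, almost surely, the following holds for every $f=\Pi f\in H^1(\T^d)$. The equation \eqref{eq} has a unique solution
\[
u\in u_0^\omega+tY+C(\R;H^{1+s}(\T^d))\subset C(\R;H^s(\T^d))
\]
with $u(0)=u_0^\omega+f$, and
\begin{align}
\|u(t)\|_{H^s}\le C(\omega,f)(1+|t|)^{b}. \label{growth}
\end{align}
Moreover, the $H^1$ solutions $u^M$ with $u^M(0)=u_0^M+f$ converge to $u$ in $C([-T,T];H^s(\T^d))$ for every $T>0$.
\end{theorem}

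The choice $f=1$ gives the result for the original equation \eqref{BBM}. The new cases are $d=2,3$. For $d=1$ we obtain a different proof of the global existence in \cite{F2}. The next theorem shows that the threshold is optimal for $d\le2$. We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$.

\begin{theorem}\label{THM:ILL}
Let $d\le2$ and $a_n=\jb n^{-\al}$.

\noindent
\textup{(i)} If $\al\le\al_d$, the Fourier coefficient of $\NN(u_0^M,u_0^M)$ at $e_1$ tends to infinity in probability.

\noindent
\textup{(ii)} If $\al<\al_d$, there are deterministic times $t_M\to0$ such that, almost surely and for every $f=\Pi f\in H^1$, the solutions with $u^M(0)=u_0^M+f$ satisfy $|\ft{u^M}(t_M,e_1)|\to\infty$.
\end{theorem}

Part (i) is variance blow-up, that is, mild probabilistic ill-posedness in the sense of Oh-Tzvetkov \cite{OT}. For $d=1$ it goes back to \cite{F1}. Part (ii) concerns the solutions themselves: no subsequence of $u^M$ converges in $C([0,T];H^\sigma)$, for any $T>0$ and $\sigma\in\R$. Its proof is inspired by the amplitude renormalisation of Li-Li-Oh-Tzvetkov \cite{LLOT}, which shows that continuity at the origin fails when $d=1$; see \cite{OT}. We are not aware of an earlier global result for a conservative equation that covers supercritical Gaussian data all the way to variance blow-up.

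Let us describe the proof of Theorem~\ref{THM:GWP}. The argument of \cite{F2} uses a modified energy $\mathcal E$ at frequency $N$. By scaling, its commutator term has size $N^{d/2-2}\mathcal E^{3/2}$, while $\mathcal E^{1/2}\ges N^{1+d/2-\al}$. This term is perturbative only if $\al>d-1$, that is, for subcritical data. We therefore use the true energy, applied to a suitable remainder.

Fix $r<\frac12$ such that $u_0^\omega$ has regularity better than $-r$. Following the low-high splitting of \cite{BT,F2}, write $u(0)=w_0+z$. Here $w_0\in H^1$ is large, and $z=\sum_{\mu\ge N}z_\mu$ is rough but small, with $\|z_\mu\|_{L^\infty}\le\dl\mu^r$. The solution $X$ with data $z$ exists for a long time. The obstruction to an $H^1$ estimate for $w=u-X$ is the term $2\NN(w,z_\mu)$, whose $H^1$ norm is of order $\dl\mu^r\|w\|_{L^2}$. Subtracting its time integral, as in a paracontrolled ansatz \cite{GIP}, creates errors that are quadratic in the large function $w$.

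If $w$ were constant in space, this interaction could be solved exactly. For a constant $\ta\in\R^m$ and $g=\Pi g$,
\begin{align}
2\NN(\ta,g)=L_\ta g,\qquad
L_\ta=\begin{cases}-(1-\Delta)^{-1}\ta\,\partial_{x_1}&\text{for \eqref{BBM}},\\ -(1-\Delta)^{-1}\ta\cdot\nabla&\text{for \eqref{EV}}.\end{cases} \label{Ltheta}
\end{align}
The solution would be $S(\Theta(t))z_\mu$, where $\Theta=\int_0^tw\,dt'$ and $S(\ta):=e^{L_\ta}$ is a unitary Fourier multiplier. For general $w$, we evaluate a local average of $\Theta$ at each point $y$, rotate $z_\mu$ by this value, and glue the resulting waves with a partition of unity of width $\ell$. Call the outcome $Z_\mu$. It solves $\dt Z_\mu=2\NN(w,Z_\mu)$ up to errors whose $H^1$ norms are
\begin{align}
\dl\,\ell\mu^{r}\|w\|_{H^1}\quad\text{(from freezing $w$)}\qquad\text{and}\qquad \dl\,\ell^{-1}\mu^{r-1}\|w\|_{L^2}\quad\text{(from the cutoffs)}. \label{errors}
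\end{align}
Both are \emph{linear} in $w$, although the rotation angle may be very large. For $\ell=\mu^{-1/2}$, both are summable in $\mu$ when $r<\frac12$. The function $w$ depends on $z_\mu$, but it enters each local wave only through the finite-dimensional parameter $\ta$. A bound on $S(\ta)z_\mu$ that is uniform in $\ta$ therefore replaces independence. We arrive at the expansion
\begin{align}
u=X+\psi+\xi+w, \label{expansion}
\end{align}
where

\smallskip\noindent
(i) $\psi=\sum_\mu(Z_\mu-z_\mu)$ is as rough as the data and records the rotation of the random waves;

\smallskip\noindent
(ii) $\xi$ is small in $L^\infty$ and absorbs the low-high interactions among the rough terms;

\smallskip\noindent
(iii) $w$ is large, lies in $H^1$, and has almost conserved energy.

\smallskip
The idea of evolving random high frequencies by a flow linearised around the low frequencies is due to Bringmann \cite{Bri} and Deng-Nahmod-Yue \cite{DNY}, whose local theories rely on independence between the two. Gaussian families indexed by a frozen coefficient were used for quasilinear parabolic equations by Otto-Weber \cite{OW} and Furlan-Gubinelli \cite{FG}, and our gluing resembles the nonlinear paraproduct of \cite{FG}. The new point here is that freezing at the intermediate scale $\mu^{-1/2}$ gives a linear energy estimate, and hence global bounds.

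\begin{remark}\rm
For $d=3$, Theorem~\ref{THM:GWP} covers every $\al$ above the value $\al=1$ of the Gaussian free field. We do not claim that this is sharp. The sum $\sum_n\jb n^{-4\al}$ responsible for variance blow-up diverges only for $\al\le\frac34$. Our argument does not treat $\frac34<\al\le1$, where the two errors in \eqref{errors} cannot both be summed.
\end{remark}

\begin{remark}\rm\label{RMK:moll}
The solution does not depend on the regularisation. Replace $u_0^M$ by the data with coefficients $\varphi_k(n)a_n$, where the $\varphi_k$ are real, even, rapidly decaying and uniformly bounded, and $\varphi_k\to1$ pointwise. Then the corresponding solutions converge to $u$ in probability in $C([-T,T];H^s)$. This is proved at the end of Section~\ref{SEC:global}.
\end{remark}

\section{Deterministic and probabilistic tools}

We give $\T^d$ its normalised Lebesgue measure and write $|h|$ for the distance from $h\in\T^d$ to $0$. The letters $\mu,N,M$ denote dyadic numbers $\ge1$. The spectrum of a function is the support of its Fourier transform. The smooth projection $P_{\le\lambda}$ has symbol equal to $1$ on $\{|n|\le\lambda/2\}$ and supported in $\{|n|\le\lambda\}$. Throughout, $0<r<\frac12$, and we use the Besov spaces
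\[
\CC^\sigma=B^\sigma_{\infty,\infty},\qquad E_q=B^{1-r}_{q,\infty}\quad(q=2,\infty).
\]
Implicit constants may depend on $r$.

\subsection{Deterministic tools}

A Fourier multiplier $\MM$ has order $k$ if its symbol satisfies $|\partial^\gamma\mathfrak m(\eta)|\les_\gamma|\eta|^{k-|\gamma|}$ for $|\eta|\ge\frac14$. On functions with spectrum in $\mathcal A_\mu=\{\mu/2\le|n|\le3\mu\}$, such a multiplier acts by convolution with a kernel $\mathcal K_\mu$ satisfying
\begin{align}
\|\mathcal K_\mu\|_{L^1}\les\mu^k,\qquad \big\||h|\mathcal K_\mu(h)\big\|_{L^1}\les\mu^{k-1}. \label{kernel}
\end{align}
The operator $\Pi$ has order $0$. The operators $\DD$ and $|\ta|^{-1}L_\ta$ have order $-1$, the latter uniformly in $\ta$. In particular, $\DD$ maps $L^2$ to $H^1$ and $B^\sigma_{q,\infty}$ to $B^{\sigma+1}_{q,\infty}$. Note also that $\Pi\DD=\DD$ and that $\DD$ annihilates constants.

\begin{lemma}\label{LEM:prod}
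For $d\le3$ and $q\in\{2,\infty\}$,
\[
\|\NN(f,g)\|_{E_q}\les\|f\|_{\CC^{-r}}\|g\|_{E_q},\qquad \|\NN(f,g)\|_{E_q}\les\|f\|_{E_q}\|g\|_{E_q}.
\]
\end{lemma}

\begin{proof}
We must bound $f\odot g$ in $B^{-r}_{q,\infty}$. The first bound follows from the paraproduct and remainder estimates \cite[Theorems 2.82 and 2.85]{BCD}, because $-r+(1-r)>0$. The second is clear for $q=\infty$. For $q=2$, let $\frac1p=\frac14+\frac r6$. Since $1-r>\frac34-\frac r2$, Sobolev embedding gives $E_2\subset H^{\frac34-\frac r2}\subset L^p$ and $L^{p/2}\subset H^{-r}$. H\"older's inequality finishes the proof.
\end{proof}

We next introduce the gluing operator. Fix a real even function $\phi\in C_c^\infty(\{|\eta|<1\})$ with $\phi(0)=1$, and let $\chi_\mu(x)=\sum_n\phi(\mu^{-1/2}n)e^{in\cdot x}$. Then $\int\chi_\mu=1$. By Poisson summation and Plancherel's theorem,
\begin{align}
\|\chi_\mu\|_{L^1}\les1,\quad \big\||h|\chi_\mu(h)\big\|_{L^1}\les\mu^{-\frac12},\quad \|\nabla\chi_\mu\|_{L^1}\les\mu^{\frac12},\quad \|\chi_\mu\|_{L^2}\les\mu^{\frac d4}. \label{chi}
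\end{align}
For a family of functions $G=(G_y)_{y\in\T^d}$, define
\[
\JJ_\mu[G](x)=\int_{\T^d}\chi_\mu(x-y)\,G_y(x)\,dy .
\]
If $G_y$ does not depend on $y$, then $\JJ_\mu[G]=G_y$. Multipliers act on such families in the variable $x$.

\begin{lemma}\label{LEM:glue}
Let $\mu\ge64$. Let $(G_y)$ be a continuous family with spectrum in $\{\mu\le\jb n<2\mu\}$, and put $g(y)=\|G_y\|_{L^\infty}$. Then $\JJ_\mu[G]$ has spectrum in $\{\frac34\mu\le|n|\le\frac{17}8\mu\}$. For $q\in\{2,\infty\}$, a multiplier $\MM$ of order $k$, and $w\in H^1$, we have
\begin{align}
\|\JJ_\mu[G]\|_{L^q}&\les\|g\|_{L^q}, \label{J1}\\
\|\MM\JJ_\mu[G]-\JJ_\mu[\MM G]\|_{L^q}&\les\mu^{k-\frac12}\|g\|_{L^q}, \label{J2}\\
\big\|w\odot\JJ_\mu[G]-\JJ_\mu[(\chi_\mu*w)(y)\odot G_y]\big\|_{L^2}&\les\mu^{-\frac12}\|w\|_{H^1}\|g\|_{L^\infty}. \label{J3}
\end{align}
\end{lemma}

\begin{proof}
The spectrum of $G_y$ lies in $\{\frac78\mu\le|n|\le2\mu\}$, and that of $\chi_\mu$ lies in $\{|n|\le\mu/8\}$. This gives the first claim. Since $|\JJ_\mu[G]|\le|\chi_\mu|*g$, Young's inequality gives \eqref{J1}.

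The function in \eqref{J2} equals
\[
\iint\mathcal K_\mu(h)\big(\chi_\mu(x-h-y)-\chi_\mu(x-y)\big)G_y(x-h)\,dy\,dh .
\]
Its $L^q$ norm is at most
\[
\int|\mathcal K_\mu(h)|\,\|\chi_\mu(\cdot-h)-\chi_\mu\|_{L^1}\,dh\;\|g\|_{L^q}\les\mu^{k-1}\mu^{\frac12}\|g\|_{L^q},
\]
by \eqref{kernel} and \eqref{chi}. Finally, the function in \eqref{J3} is bounded pointwise by
\[
\|g\|_{L^\infty}\iint|\chi_\mu(h)||\chi_\mu(h')|\,|w(x)-w(x-h-h')|\,dh\,dh'.
\]
We conclude from $\|w-w(\cdot-h-h')\|_{L^2}\le(|h|+|h'|)\|\nabla w\|_{L^2}$ and \eqref{chi}.
\end{proof}

\subsection{Probabilistic tools}

The following proposition contains all the randomness used in Theorem~\ref{THM:GWP}.

\begin{proposition}\label{PROP:sto}
Let $\al>\al_d$ and $\max(\frac d2-\al,0)<r<\frac12$. There is $0<\eps\le1$ such that
\begin{align}
\E\sup_{|\ta|\le\mu^5}\|S(\ta)\ze_\mu\|_{L^\infty}&\les\mu^{r-2\eps}, \label{S1}\\
\E\|\NN(\ze_{\mu_1},\ze_{\mu_2})\|_{\CC^{1-2r}}&\les(\mu_1\mu_2)^{-2\eps}, \label{S2}\\
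\E\|\NN(\ze_{\mu_3},\NN(\ze_{\mu_1},\ze_{\mu_2}))\|_{\CC^{1-r}}&\les(\mu_1\mu_2\mu_3)^{-2\eps}. \label{S3}
\end{align}
The constants depend on $(a_n)$ only through $\sup_n\jb n^\al|a_n|$. Consequently, there is an almost surely finite $K=K(\omega)\ge1$ such that, for all dyadic indices, the three random variables above are bounded respectively by
\begin{align}
K\mu^{r-\eps},\qquad K^2(\mu_1\mu_2)^{-\eps},\qquad K^3(\mu_1\mu_2\mu_3)^{-\eps}. \label{Kbound}
\end{align}
\end{proposition}

\begin{proof}
Choose $\al'$ with $\max(\al_d,\frac d2-r)<\al'<\min(\al,\frac d2)$. Put $r_0=\frac d2-\al'\in(0,r)$ and $\eps=\min(1,\frac12(\al-\al'))$. The fields $\ze_\mu'=\mu^{2\eps}\ze_\mu$ have the form \eqref{data} with coefficients $O(\jb n^{-\al'})$. It suffices to prove \eqref{S1}--\eqref{S3} for these fields with $\eps$ replaced by $0$.

For fixed $(\ta,x)$, the vector $S(\ta)\ze'_\mu(x)$ and its $\ta$-gradient are Gaussian with variance $O(\mu^{2r_0})$. Apply Sobolev embedding on unit balls in $\ta$ and Bernstein's inequality in $x$. For $m<p<\infty$ this gives
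\[
\E\sup_{|\ta|\le\mu^5}\|S(\ta)\ze'_\mu\|_{L^\infty}\les_p\mu^{\frac{5m+d}p}\mu^{r_0}.
\]
Taking $p$ large proves \eqref{S1}.

Let $F_2=\NN(\ze'_{\mu_1},\ze'_{\mu_2})$ and $F_3=\NN(\ze'_{\mu_3},F_2)$. We use the elementary bounds
\begin{align}
\sum_{k\in\Z^d}\jb{n-k}^{-\gamma_1}\jb k^{-\gamma_2}\les
\begin{cases}\jb n^{d-\gamma_1-\gamma_2}&\text{if }\gamma_1,\gamma_2<d<\gamma_1+\gamma_2,\\ \jb n^{-\gamma_1}&\text{if }0\le \gamma_1<d<\gamma_2.\end{cases} \label{conv}
\end{align}
Write $n_j$ for the frequency of $\ze'_{\mu_j}$. The pairing $n_1+n_2=0$ does not contribute, because $\DD$ annihilates constants. Since $\frac d2<2\al'<d$, Wick's theorem and \eqref{conv} give
\[
\E|\ft{F_2}(n)|^2\les\jb n^{-2}\sum_{n_1+n_2=n}\jb{n_1}^{-2\al'}\jb{n_2}^{-2\al'}\les\jb n^{-d-2(1-2r_0)}.
\]
Since $1-2r_0>0$, the component of $\ft{F_3}(n)$ in the third Wiener chaos has variance
\[
\les\jb n^{-2}\sum_k\jb{n-k}^{-2\al'}\jb k^{-d-2(1-2r_0)}\les\jb n^{-2-2\al'}=\jb n^{-d-2(1-r_0)}.
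\]
The remaining component lies in the first chaos and comes from the pairings $n_3=-n_1$ and $n_3=-n_2$. Since $2\al'+1>d$, its $L^2(\Omega)$ norm is
\[
\les\jb n^{-1-\al'}\sum_k\jb k^{-2\al'}\jb{n+k}^{-1}\les\jb n^{-1-\al'}\sum_k\jb k^{-2\al'-1}\les\jb n^{-1-\al'}.
\]
Thus $\E|\ft{F_j}(n)|^2\les\jb n^{-d-2\sigma_j}$, with $\sigma_2=1-2r_0$ and $\sigma_3=1-r_0$.

The law of $F_j$ is translation invariant. Hence its Littlewood-Paley pieces satisfy $\E|P_\lambda F_j(x)|^2\les\lambda^{-2\sigma_j}$ for every $x$. All moments of a Gaussian polynomial of degree at most three are comparable, by hypercontractivity. Bernstein's inequality therefore gives $\E\|P_\lambda F_j\|_{L^\infty}\les_p\lambda^{d/p-\sigma_j}$ for every $2\le p<\infty$. Since $r>r_0$, taking $p$ large and summing in $\lambda$ proves \eqref{S2} and \eqref{S3}.

For the last assertion, divide the three random variables by $\mu^{r-\eps}$, $(\mu_1\mu_2)^{-\eps}$ and $(\mu_1\mu_2\mu_3)^{-\eps}$. The sum of the quotients over all dyadic indices has finite expectation.
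\end{proof}

\section{Probabilistic local theory}

We use a second-order version of the expansion in \cite{Bou,DPD}. For smooth $z=\Pi z$, define the enhanced data
\[
\Xi(z)=\big(z,\ \NN(z,z),\ \NN(z,\NN(z,z))\big)\in\XX:=\CC^{-r}\times\CC^{1-2r}\times\CC^{1-r}.
\]
Write $\Xi(z)=(z,Y,W)$. Then $u=z+tY+v$ solves \eqref{eq} with data $z+f$ if and only if
\begin{align}
\dt v=2tW+t^2\NN(Y,Y)+2\NN(z+tY,v)+\NN(v,v),\qquad v(0)=f. \label{veq}
\end{align}
This equation makes sense for every $\Xi=(z,Y,W)\in\XX$. We say that $\Xi$ has \emph{size} $\dl$ if
\[
\|z\|_{\CC^{-r}}\le\dl,\qquad\|Y\|_{\CC^{1-2r}}\le\dl^2,\qquad\|W\|_{\CC^{1-r}}\le\dl^3.
\]

\begin{lemma}\label{LEM:local}
Let $q\in\{2,\infty\}$, $\Xi\in\XX$ and $f\in E_q$.

\noindent
\textup{(i)} The equation \eqref{veq} has a unique maximal solution $v\in C(I;E_q)$, and $\|v(t)\|_{E_q}\to\infty$ at any finite endpoint of $I$. If $\Xi_k\to\Xi$ in $\XX$, the corresponding solutions converge to $v$ in $E_q$, uniformly on compact subintervals of $I$.

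\noindent
\textup{(ii)} There are $c_0,C>0$, depending only on $r$, with the following property. If $\Xi$ has size $\dl>0$ and $\|f\|_{E_q}\le\dl$, then the solution exists for $|t|\le c_0/\dl$, where it satisfies
\[
\|v(t)\|_{E_q}\le2\|f\|_{E_q}+C\dl^3t^2 .
\]
\end{lemma}

\begin{proof}
Since $r<\frac12$, we have $Y\in L^\infty\subset\CC^{-r}$ and $\NN(Y,Y)\in\CC^1\subset E_q$. By Lemma~\ref{LEM:prod}, the right-hand side of \eqref{veq} is a continuous polynomial in $(t,\Xi,v)\in\R\times\XX\times E_q$ with values in $E_q$. Part (i) is thus the Cauchy-Lipschitz theorem with parameters.

For (ii), suppose that $\dl|t|\le c_0\le1$ and $\|v\|_{E_q}\le3\dl$. Then $\|\dt v\|_{E_q}\le C'(\dl^3|t|+\dl\|v\|_{E_q})$. Gronwall's inequality gives $\|v(t)\|_{E_q}\le e^{C'c_0}(\|f\|_{E_q}+C'\dl^3t^2)$. For small $c_0$ this is less than $3\dl$, and a continuity argument concludes.
\end{proof}

We return to the data \eqref{data}, with $\al,r,\eps,K$ as in Proposition~\ref{PROP:sto}. Expand $\Xi$ multilinearly and sum the bounds \eqref{Kbound}. This has two consequences. First, almost surely,
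\begin{align}
\Xi(u_0^M)\longrightarrow\Xi^\omega=(u_0^\omega,Y,W)\quad\text{in }\XX. \label{Xiconv}
\end{align}
Lemma~\ref{LEM:local} with $\Xi=\Xi^\omega$ then gives almost sure local well-posedness. Second, there is a deterministic $C_0\ge1$ such that, for all $N\le M$ and all real $|c_\mu|\le1$,
\begin{align}
\Xi\Big(\sum_{N\le\mu\le M}c_\mu\ze_\mu\Big)\quad\text{has size}\quad C_0KN^{-\eps}. \label{size}
\end{align}

\section{Probabilistic global theory on $\T^d$}\label{SEC:global}

The heart of the paper is the following deterministic estimate. The smallness required of the rough data $z$ does not depend on the energy of $w_0$.

\begin{proposition}\label{PROP:main}
Let $d\le3$ and $0<r<\frac12$. There are $0<\dl_0\le c_0$ and $N_0\ge64$ such that the following holds. Let $N_0\le N\le M$ and $0<\dl\le\dl_0$. Let $z=\sum_{N\le\mu\le M}z_\mu$, where $z_\mu=\Pi z_\mu$ has spectrum in $\{\mu\le\jb n<2\mu\}$. Suppose that $\Xi(z)$ has size $\dl$ and that
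\begin{align}
\sup_{|\ta|\le\mu^5}\|S(\ta)z_\mu\|_{L^\infty}\le\dl\mu^r. \label{rot}
\end{align}
Let $w_0=\Pi w_0$ satisfy $\|w_0\|_{H^1}\le A$, where $0<A\le N^4$. Then the $H^1$ solutions $u$ and $X$ of \eqref{eq} with data $z+w_0$ and $z$ satisfy
\[
\sup_{0\le t\le1}\|u(t)-X(t)\|_{E_2}\les A,
\]
with a constant independent of $N$ and $M$.
\end{proposition}

Until the end of its proof, sums over $\mu$ run over $N\le\mu\le M$. Given $\Theta\in H^1(\T^d;\R^m)$, define the rotated waves
\begin{align}
Z_\mu=Z_\mu[\Theta]:=\Pi\JJ_\mu[F],\qquad F_y:=S\big((\chi_\mu*\Theta)(y)\big)z_\mu . \label{Zdef}
\end{align}
Note that $Z_\mu[0]=z_\mu$. Since $S(\ta)$ is a scalar multiplier, we also have $\Pi F_y=F_y$.

\begin{lemma}\label{LEM:Z}
Assume \eqref{rot}, and let $N_0$ be sufficiently large. Let $\Theta$ be a $C^1$ path in $H^1$ with $\|\Theta(t)\|_{L^2}\le2N^4$, and put $w=\dt\Theta$. Then, at each time,
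\begin{align}
\|Z_\mu\|_{L^\infty}&\les\dl\mu^r, \label{Z1}\\
\|Z_\mu-z_\mu\|_{L^2}&\les\dl\mu^{r-1}\|\Theta\|_{L^2}, \label{Z2}\\
\|2\NN(w,Z_\mu)-\dt Z_\mu\|_{H^1}&\les\dl\mu^{r-\frac12}\|w\|_{H^1}. \label{Z3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{chi}, we have $\|\chi_\mu*\Theta\|_{L^\infty}\le C\mu^{3/4}N^4\le\mu^5$ once $N_0$ is large. Hence \eqref{rot} gives
\begin{align}
\sup_y\|F_y\|_{L^\infty}\le\dl\mu^r. \label{Fbound}
\end{align}
Now \eqref{Z1} follows from \eqref{J1} and from \eqref{kernel} applied to $\Pi$.

For $|\ta|\le\mu^5$, the bounds \eqref{kernel} and \eqref{rot} give
\[
\|S(\ta)z_\mu-z_\mu\|_{L^\infty}\le\int_0^1\|L_\ta S(\tau\ta)z_\mu\|_{L^\infty}\,d\tau\les\dl\mu^{r-1}|\ta|.
\]
We have $Z_\mu-z_\mu=\Pi\JJ_\mu[F-z_\mu]$ and $\|\chi_\mu*\Theta\|_{L^2}\les\|\Theta\|_{L^2}$. Thus \eqref{J1} with $q=2$ proves \eqref{Z2}.

For \eqref{Z3}, put $w_\mu=\chi_\mu*w$ and $G_y=w_\mu(y)\odot F_y$. Here $w_\mu(y)$ is a constant with respect to $x$. The operators $L_\ta$ commute and depend linearly on $\ta$, so \eqref{Ltheta} yields
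\[
\dt F_y=L_{w_\mu(y)}F_y=2\DD G_y,\qquad \dt Z_\mu=2\Pi\JJ_\mu[\DD G].
\]
Using $\Pi F=F$ and $\Pi\DD=\DD$, we obtain
\begin{align*}
\NN(w,Z_\mu)-\tfrac12\dt Z_\mu
&=\DD\big(w\odot(\Pi\JJ_\mu[F]-\JJ_\mu[\Pi F])\big) \tag{I}\\
&\quad+\DD\big(w\odot\JJ_\mu[F]-\JJ_\mu[G]\big) \tag{II}\\
&\quad+\Pi\big(\DD\JJ_\mu[G]-\JJ_\mu[\DD G]\big). \tag{III}
\end{align*}
Recall that $\DD$ maps $L^2$ to $H^1$. By \eqref{Fbound} and \eqref{J2} with $k=0$ and $q=\infty$, the $H^1$ norm of (I) is $\les\dl\mu^{r-1/2}\|w\|_{L^2}$. By \eqref{J3}, the $H^1$ norm of (II) is $\les\dl\mu^{r-1/2}\|w\|_{H^1}$. The term (III) has spectrum in $\mathcal A_\mu$, and $\|G_y\|_{L^\infty}\le\dl\mu^r|w_\mu(y)|$. Hence \eqref{J2} with $k=-1$ and $q=2$ bounds its $H^1$ norm by $C\mu\cdot\mu^{-3/2}\dl\mu^r\|w\|_{L^2}$. This proves \eqref{Z3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:main}]
Write $X=z+V$. Apply Lemma~\ref{LEM:local}\,(ii) with $q=\infty$ and $f=0$. By uniqueness in $E_2$, the resulting solution is $V-t\NN(z,z)$. Therefore
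\begin{align}
\sup_{0\le t\le1}\|V(t)\|_{L^\infty}\les\dl^2. \label{Vbound}
\end{align}

\smallskip\noindent
\textit{Step 1: the expansion.}
For a pair $(\Theta,\xi)\in H^1\times H^1$, put $Z_\mu=Z_\mu[\Theta]$ and
\[
\psi=\sum_\mu(Z_\mu-z_\mu),\qquad\rho=\psi+\xi,\qquad w=u-X-\rho .
\]
We let $(\Theta,\xi)$ solve
\begin{align}
\dt\Theta=w,\qquad \dt\xi=\sum_\mu\NN\big(P_{\le\mu/4}\,\rho,\ Z_\mu+z_\mu\big),\qquad \Theta(0)=\xi(0)=0. \label{system}
\end{align}
The sums are finite. The map $\Theta\mapsto Z_\mu[\Theta]$ is smooth and depends on finitely many Fourier coefficients of $\Theta$. It takes values in a bounded subset of a finite-dimensional space, because $S(\ta)$ is unitary. Thus \eqref{system} is a locally Lipschitz differential equation in $H^1\times H^1$ of at most linear growth, and it has a solution on $[0,1]$. By construction, \eqref{expansion} holds, $w=\Pi w\in C^1([0,1];H^1)$, and $w(0)=w_0$.

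Since $u=X+\rho+w$, we have
\[
\NN(u,u)-\NN(X,X)=\NN(w,w)+2\NN(w,X+\rho)+\NN(\rho,2X+\rho),
\]
where
\[
X+\rho=\sum_\mu Z_\mu+V+\xi,\qquad 2X+\rho=\sum_\mu(Z_\mu+z_\mu)+2V+\xi .
\]
Subtracting $\dt\psi+\dt\xi$, we find
\begin{align}
\dt w=\NN(w,w)+R_1+R_2+R_3, \label{weq}
\end{align}
with
\begin{align*}
R_1&=\sum_\mu\big(2\NN(w,Z_\mu)-\dt Z_\mu\big),\\
R_2&=2\NN(w,V+\xi)+\NN(\rho,2V+\xi),\\
R_3&=\sum_\mu\NN\big((\Id-P_{\le\mu/4})\rho,\ Z_\mu+z_\mu\big).
\end{align*}
Let $[0,t_*]$ be the largest subinterval of $[0,1]$ starting at $0$ on which $\|w\|_{H^1}\le2A$. On this interval $\|\Theta\|_{L^2}\le2A\le2N^4$, so Lemma~\ref{LEM:Z} applies. All estimates below are on $[0,t_*]$.

\smallskip\noindent
\textit{Step 2: bounds for $\psi$ and $\xi$.}
The function $Z_\mu-z_\mu$ has spectrum in $\mathcal A_\mu$. Hence \eqref{Z1} and \eqref{Z2} give
\begin{align}
\|P_{\le\mu/4}\psi\|_{L^\infty}\les\dl\mu^r,\qquad\|\psi\|_{E_2}\les\dl A. \label{psibound}
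\end{align}
By Lemma~\ref{LEM:glue}, the product $P_{\le\mu/4}\rho\odot(Z_\mu+z_\mu)$ also has spectrum in $\mathcal A_\mu$. So \eqref{kernel} and \eqref{Z1} imply, for $q=2,\infty$,
\[
\big\|\NN(P_{\le\mu/4}\rho,Z_\mu+z_\mu)\big\|_{L^q}\les\dl\mu^{r-1}\|P_{\le\mu/4}\rho\|_{L^q}.
\]
Using \eqref{psibound} and $2r<1$, we deduce
\begin{align*}
\|\dt\xi\|_{L^\infty}&\les\sum_\mu\dl\mu^{r-1}\big(\dl\mu^r+\|\xi\|_{L^\infty}\big)\les\dl^2+\dl\|\xi\|_{L^\infty},\\
\|\dt\xi\|_{E_2}&\les\dl\|\rho\|_{L^2}\les\dl^2A+\dl\|\xi\|_{E_2}.
\end{align*}
Gronwall's inequality now gives
\begin{align}
\|\xi\|_{L^\infty}\les\dl^2,\qquad\|\rho\|_{E_2}\les\dl A. \label{rhobound}
\end{align}

\smallskip\noindent
\textit{Step 3: the energy estimate.}
By \eqref{Z3} and $r<\frac12$,
\[
\|R_1\|_{H^1}\les\dl A\sum_\mu\mu^{r-\frac12}\les\dl A.
\]
For the other two terms we use $\|\NN(f,g)\|_{H^1}\les\|f\|_{L^2}\|g\|_{L^\infty}$. By \eqref{Vbound} and \eqref{rhobound}, we have $\|R_2\|_{H^1}\les\dl^2A$. Since $\|(\Id-P_{\le\mu/4})\rho\|_{L^2}\les\mu^{r-1}\|\rho\|_{E_2}$, we also have
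\[
\|R_3\|_{H^1}\les\dl^2A\sum_\mu\mu^{2r-1}\les\dl^2A.
\]
Pair \eqref{weq} with $w$ in $H^1$. The cancellation \eqref{cancel} removes the only term that is quadratic in $A$, and we get
\[
\frac d{dt}\|w\|_{H^1}^2\le C\dl A^2,\qquad\text{so}\qquad\|w(t)\|_{H^1}^2\le(1+C\dl)A^2 .
\]
The constant $C$ depends only on $r$. Choose $\dl_0$ with $C\dl_0\le1$. Then $\|w(t_*)\|_{H^1}<2A$, which forces $t_*=1$. Finally, $u-X=\rho+w$ and $H^1\subset E_2$, so the proposition follows from \eqref{rhobound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:GWP}]
Choose $r$ with $\max(\frac d2-\al,0)<r<-s$, and fix $\omega$ for which $K(\omega)<\infty$. This event does not depend on $f$. Let $v\in C(I;E_2)$ be the maximal solution of \eqref{veq} with $\Xi=\Xi^\omega$. The function
\[
v^M=u^M-u_0^M-t\,\NN(u_0^M,u_0^M)
\]
solves \eqref{veq} on $\R$ with $\Xi=\Xi(u_0^M)$. We will bound $v^M$ uniformly in $M$.

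Let $T\in\R$ with $|T|\ge1$. For $N\le M$, split
\[
u_0^M=h+z,\qquad h=\sum_{\mu<N}\ze_\mu,\qquad z=\sum_{N\le\mu\le M}\ze_\mu .
\]
By \eqref{Kbound}, we have $\|h\|_{H^1}\le C_1KN^{3/2}$. Since $\eps\le1$, we can choose $N\ge N_0$, independent of $M$, such that
\[
C_0KN^{-\eps}|T|\le\dl_0,\qquad |T|\big(\|f\|_{H^1}+C_1KN^{\frac32}\big)\le N^4,\qquad N\le C(\omega,f)|T|^{1/\eps}.
\]
Let $X$ be the solution with data $z$. The equation \eqref{eq} is invariant under $u(t)\mapsto Tu(Tt)$. By \eqref{Kbound} and \eqref{size}, Proposition~\ref{PROP:main} applies to the data $Tz$ and $w_0=T(h+f)$, with $\dl=\dl_0$ and $A=N^4$. Together with Lemma~\ref{LEM:local}\,(ii), it gives
\[
\|u^M(t)-X(t)\|_{E_2}\les N^4,\qquad\|X(t)-z-t\,\NN(z,z)\|_{E_2}\les1
\]
for all $t$ between $0$ and $T$. Now write
\[
v^M=(u^M-X)+\big(X-z-t\,\NN(z,z)\big)-h-t\,\NN(h+2z,h).
\]
By Lemma~\ref{LEM:prod}, $\|\NN(h+2z,h)\|_{E_2}\les K^2N^{3/2}$. Using both signs of $T$, we conclude that, for every $T\geq1$,
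\begin{align}
\limsup_{M\to\infty}\ \sup_{|t|\le T}\|v^M(t)\|_{E_2}\le C(\omega,f)\,T^{4/\eps}. \label{uniform}
\end{align}

By \eqref{Xiconv} and Lemma~\ref{LEM:local}\,(i), $v^M\to v$ on compact subintervals of $I$. Thus $v$ obeys the bound \eqref{uniform} on $I\cap[-T,T]$, and the blow-up criterion shows that $I=\R$. Since $r<-s$, we have $\CC^{-r}\subset H^s$ and $E_2\subset H^{1+s}$. This proves existence, the convergence of $u^M$, and \eqref{growth} with $b=4/\eps$. Uniqueness in the stated class follows from Lemma~\ref{LEM:local}\,(i) with $r$ replaced by $-s$, because $H^{1+s}\subset B^{1+s}_{2,\infty}$.
\end{proof}

To justify Remark~\ref{RMK:moll}, note that \eqref{S1}--\eqref{S3} hold for the coefficients $\varphi_k(n)a_n$ uniformly in $k$. Each term of the dyadic expansion of the enhanced data involves finitely many frequencies, and so converges in $L^1(\Omega)$ as $k\to\infty$. By dominated convergence, the enhanced data converge to $\Xi^\omega$ in $L^1(\Omega;\XX)$. The claim follows from Lemma~\ref{LEM:local}\,(i), since $I=\R$ almost surely.

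\section{Ill-posedness beyond variance blow-up}

We use the Carbery-Wright inequality \cite[Theorem 8]{CW}: if $P\neq0$ is a real polynomial of degree at most two in independent standard Gaussian variables, then
\begin{align}
\PP\big(|P|\le\eta\|P\|_{L^2(\Omega)}\big)\le C\eta^{\frac12}\qquad\text{for all }\eta>0, \label{CW}
\end{align}
where $C$ is an absolute constant. The same bound holds for complex polynomials, by considering the real or the imaginary part.

\begin{proof}[Proof of Theorem~\ref{THM:ILL}]
For $d\le2$ we have $\al_d=\frac d4$. Put $\be=\frac d4-\al\ge0$, and let $Q_M$ be the Fourier coefficient of $\NN(u_0^M,u_0^M)$ at $e_1$. It is a sum over unordered pairs $\{n,n'\}$ with $n+n'=e_1$, and distinct pairs are orthogonal in $L^2(\Omega)$.

For BBM, the pair $\{n,n'\}$ contributes $-\frac i2a_na_{n'}g_ng_{n'}$. For Euler-Voigt, write $u_0^M=(U_1,U_2)$, so that $Q_M=-\frac i2\ft{U_1U_2}(e_1)\,e_2$. For $n=(n_1,n_2)\ne0$, the Fourier coefficient of $u_0^\omega$ at $n$ is $a_n|n|^{-1}(-n_2,n_1)$ times a standard complex Gaussian. The contribution of a pair of non-zero frequencies therefore has $L^2(\Omega)$ norm
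\[
\frac12\,a_na_{n'}\frac{|n_2(2n_1-1)|}{|n||n'|}.
\]
This is $\ges\jb n^{-2\al}$ on the cone $1\le n_1\le n_2\le2n_1$. In both cases, for large $M$,
\[
\E|Q_M|^2\ges\sum_{|n|\le M}\jb n^{-4\al}\sim\begin{cases}\log M&\text{if }\be=0,\\ M^{4\be}&\text{if }\be>0.\end{cases}
\]
Together with \eqref{CW}, this proves (i).

Now let $\be>0$. By \eqref{CW}, we have $\PP(|Q_M|\le M^{15\be/8})\les M^{-\be/16}$, which is summable over dyadic $M$. Hence, almost surely,
\begin{align}
|Q_M|\ge M^{15\be/8}\qquad\text{for all large }M. \label{Qlower}
\end{align}
Put $\gamma=\frac{13}{12}\be$. The field $\sum_\mu\mu^{-\gamma}\ze_\mu$ has the form \eqref{data} with exponent $\al+\gamma=\frac d4+\frac\be{12}>\al_d$. Apply Proposition~\ref{PROP:sto} to this field, with any admissible $r$, and then use \eqref{size} with $N=1$ and $c_\mu=(\mu/M)^\gamma$. It follows that $\Xi(M^{-\gamma}u_0^M)$ has size $C_0K$. By homogeneity, $\Xi(u_0^M)$ has size $\dl_M=C_0KM^\gamma$.

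Take $t_M=M^{-3\be/2}$. Then $\dl_M\to\infty$ and $\dl_Mt_M\to0$, so Lemma~\ref{LEM:local}\,(ii) applies for large $M$ and gives
\[
\big\|u^M(t_M)-u_0^M-t_M\NN(u_0^M,u_0^M)\big\|_{E_2}\les\|f\|_{H^1}+\dl_M^3t_M^2\le C(\omega,f)M^{\be/4}.
\]
The coefficient $\ft{u_0^M}(e_1)$ does not depend on $M$. Thus \eqref{Qlower} yields
\[
|\ft{u^M}(t_M,e_1)|\ge M^{3\be/8}-C(\omega,f)M^{\be/4}\longrightarrow\infty,
\]
which proves (ii).
\end{proof}

\end{document}
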